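\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\THd}{\mathrm{TH}}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Unique recovery of magnetized anomalies]{On the unique recovery of
magnetized anomalies in a magnetohydrodynamic model: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

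\begin{abstract}
This paper revisits the theorem of Deng, Li and Liu \cite{DLL2} that
low-frequency magnetic measurements outside the Earth determine the positions,
permeabilities and conductivities of small anomalies in its shell. We give a
short proof, valid at each fixed small size of the anomalies. One equation for
the magnetization, tested against harmonic polynomials of degrees one and two,
yields the permeabilities and positions. An energy identity yields the
conductivities. The measurement is either the field vector on a surface patch,
or its normal component when no current flows outside the Earth. This last
proviso is tacit in \cite{DLL2}, and we show by examples that the printed
statement needs qualification.
\end{abstract}

\section{Introduction}

\subsection{Background on geomagnetic detection}

The motion of conducting fluid in the Earth's core sustains a magnetic field,
and a magnetizable body buried in the shell distorts that field. Deng, Li and
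Liu studied the recovery of such bodies from the distortion, first for a linear
Maxwell system \cite{DLL1} and then for a magnetohydrodynamic model
\cite{DLL2}. Varying anomalies and numerical reconstruction were later treated
in \cite{DLT} and \cite{CDGLL}. In \cite{DLL2} the fluid and heat equations act
on the shell only through the magnetic field on the boundary of the core, which
is regarded as unknown. Our subject is the uniqueness theorem
\cite[Theorem 4.1]{DLL2}. All numbering and comments refer to the arXiv version
of that paper.

\subsection{Mathematical formulation of the recovery problem}

Let $\Sigma_c\Subset\Sigma\subset\RR^3$ be the core and the Earth. Put
$\Sigma_s=\Sigma\setminus\overline{\Sigma_c}$ and
$U=\RR^3\setminus\overline{\Sigma_c}$. The anomalies are
\[
D_l=z_l+\delta\Omega\Subset\Sigma_s,\qquad l=1,\dots,l_0,
\]
where $\delta$ is small and the centres $z_l$ are well separated. The domains
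$\Sigma_c,\Sigma,\Omega$ are bounded, simply connected and $C^2$, with
connected boundaries, and we scale $\Omega$ to lie in the unit ball. The
permeability $\mu$ is a positive constant $\mu_l\neq1$ in $D_l$ and is
normalized to $1$ elsewhere. The conductivity $\sigma$ is a positive constant
$\sigma_l$ in $D_l$, a known constant in the rest of the shell, and zero
outside $\Sigma$.

Write $S_0=\p\Sigma$ and $S_l=\p D_l$, let $\nu$ be the outer normal, and let
$[\,\cdot\,]$ denote the outer trace minus the inner one. At frequency
$\omega>0$ the magnetic field satisfies
\begin{equation}\label{eq:sys}
\begin{cases}
\nabla\times\nabla\times\bH=i\omega\mu\sigma\bH,\quad \nabla\cdot\bH=0
 &\text{in } U\setminus\bigcup_l S_l,\\
[\nu\times\bH]=0,\quad [\mu\,\nu\cdot\bH]=0 &\text{on } S_0,\dots,S_{l_0},\\
\bH=\Ocal(|x|^{-2}) &\text{as } |x|\to\infty .
\end{cases}
\end{equation}
The core trace $g=\nu\times\bH|_{\p\Sigma_c}$ is unknown and may depend on the
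anomalies. As the frequency expansion in \cite[Section 4]{DLL2} presupposes, we
take
\begin{equation}\label{eq:g}
g=g^0+\omega g^1+o(\omega)\quad\text{as }\omega\to0,
\end{equation}
in the space $\THd(\p\Sigma_c)$ defined below. Measurements are made on an open
patch $\Gamma$ of a closed, simply connected analytic surface
$\widetilde\Gamma$ enclosing $\overline\Sigma$. The problem is to recover all
the triples $(z_l,\mu_l,\sigma_l)$.

Two points in the formulation need care. First, \eqref{eq:sys} does not
prescribe the jumps of $\nabla\times\bH$, so $g$ does not single out a
solution. In \cite[Section 2.2]{DLL2} the solution is selected by an integral
representation, and we make the same selection. For arbitrary solutions of
\eqref{eq:sys} the theorem is false (Example~\ref{ex:1}).

Second, the inverse problem in \cite{DLL2} is posed for the vector $\bH$ on
$\Gamma$, while the theorem is stated for $\nu\cdot\bH$. Its proof begins by
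passing from the normal component to the whole exterior field. For two fields
$\bH_1,\bH_2$ this step requires
\begin{equation}\label{eq:cur}
\nabla\times\bH_1=\nabla\times\bH_2\quad\text{in }\RR^3\setminus\overline\Sigma .
\end{equation}
Condition \eqref{eq:cur} holds when no current flows outside the Earth, but it
does not follow from \eqref{eq:sys}. Without it the step fails, and so does
\cite[Lemma 4.1]{DLL2} (Example~\ref{ex:2}). We therefore prove the theorem for
vector data, and for normal data under \eqref{eq:cur}. We do not claim it for
normal data without \eqref{eq:cur}.

From \cite{DLL2} we keep the plan of reading $z_l$ and $\mu_l$ from the static
field and $\sigma_l$ from the next order in $\omega$. The proof there expands a
coupled system of boundary integral equations in $\delta$ and equates the
coefficients of $\delta^3$. It then locates poles as in \cite{DLL1}, finds
$\mu_l$ from the Neumann--Poincar\'e operator, and finds $\sigma_l$ by an
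argument of Liu and Uhlmann \cite{LU}. We instead work with one exact equation,
$(\tau+N)f=G$, for the magnetization $f$ of an anomaly, where $0\le N\le1$. A
resolvent identity and two moments of $f$ give $\mu_l$ and $z_l$, and an
integration by parts gives $\sigma_l$. No result of \cite{DLL1,DLL2} is used,
and equality of the data is needed for only one value of $\delta$.

The tools are classical. The magnetization operator $N$ was analysed by Friedman
and Pasciak \cite{FP}. The dipole description of small inclusions goes back to
\cite{FV,CMV}, and harmonic moments and the definiteness of polarization
tensors are developed in \cite{AK}. Positions are read from low-order moments
in, for example, \cite{EH,KDZ}. Our use of Liouville's theorem is a form of
Gauss's separation of internal and external sources, and the examples are built
from toroidal fields \cite{Ba}.

Section 2 constructs the field and derives the magnetization equation.
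Section 3 proves the theorem, Section 4 comments on it, and the appendix
contains the two examples.

\section{Integral representation and the static field}

We fix $\Lambda>1$ and express the separation and contrast of the anomalies by
\begin{equation}\label{eq:apriori}
|z_l-z_{l'}|\ge\Lambda^{-1}\ \ (l\ne l'),\quad
\operatorname{dist}(z_l,\p\Sigma_s)\ge\Lambda^{-1},\quad
\Lambda^{-1}\le\mu_l\le\Lambda,\quad |\mu_l-1|\ge\Lambda^{-1}.
\end{equation}
The positive constants $c,C$, the constants in $\Ocal(\delta)$, and the meaning
of ``$\delta$ small'' depend only on $\Sigma_c,\Omega,l_0,\Lambda$.

\subsection{Layer potentials}

Let $S$ be $\p\Sigma_c$ or one of the $S_l$. Denote by $\THd(S)$ the tangential
$L^2$ fields with surface divergence in $L^2$, and by $L^2_0(S)$ the $L^2$
functions of mean zero. Let $\Scal^k$ be the scalar or vector single layer
potential on $S$ with kernel $\gamma_k(x)=-e^{ik|x|}/(4\pi|x|)$. A subscript
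$c$ or $l$ indicates the surface.

We use the following standard facts \cite{CK,AK,ADM}. For $\Phi\in\THd(S)$ and
$\psi\in L^2_0(S)$, the fields $\nabla\times\Scal^0\Phi$ and
$\nabla\Scal^0\psi$ have tangential traces in $\THd(S)$ and normal traces in
$L^2_0(S)$, depending boundedly on the densities. Moreover
\begin{equation}\label{eq:jump}
\nu\times\nabla\times\Scal^0\Phi\big|_\pm=(\mp\tfrac12+\Mcal)\Phi,\qquad
\nu\cdot\nabla\Scal^0\psi\big|_\pm=(\pm\tfrac12+\Kcal^*)\psi,
\end{equation}
while $\nu\cdot\nabla\times\Scal^0\Phi$ and $\nu\times\nabla\Scal^0\psi$ do not
jump. The operator $\Kcal^*$ is compact on $L^2_0(S)$, and $-\frac12+\Mcal$ is
invertible on $\THd(S)$. Following \cite{DLL2}, we set
\[
\Ecal=\nabla\times\Scal_c^0\,(-\tfrac12+\Mcal_c)^{-1},\qquad \HH=\Ecal g^0 .
\]

For $\rho=(\Psi,(\Phi_l,\psi_l)_{l=0}^{l_0})$ in
$X=\THd(\p\Sigma_c)\times\prod_{l}\big(\THd(S_l)\times L^2_0(S_l)\big)$, solve
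$\Delta_{S_l}\varphi_l=\psi_l$ and put
\[
\Pcal_k\rho=\nabla\times\Scal^k_c\Psi+\sum_{l=0}^{l_0}
\Big(\nabla\times\Scal^k_l\Phi_l+\nabla\Scal^k_l\psi_l
+k^2\Scal^k_l\nabla_{S_l}\varphi_l\Big).
\]
The last two terms add up to
$\nabla\times\nabla\times\Scal_l^k\nabla_{S_l}\varphi_l$. Hence, off the
surfaces, $\Pcal_k\rho$ is a curl and solves
$\nabla\times\nabla\times\bH=k^2\bH$. The representation of \cite{DLL2} is
\begin{equation}\label{eq:rep}
\bH=\Pcal_k\rho\quad\text{with } k^2=i\omega\mu\sigma
\text{ in each region of } U\setminus\textstyle\bigcup_lS_l .
\end{equation}
From now on, the field of a configuration is the solution of \eqref{eq:sys} of
this form with trace $g$. Lemma~\ref{le:freq} shows that it exists and is
unique.

\subsection{The magnetization equation}

Let $\Pi=\nabla\Delta^{-1}\nabla\cdot$ be the orthogonal projection of
$L^2(\RR^3)^3$ onto gradients. It commutes with translations and dilations, and
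off the support of $m$ we have $\Pi m=\nabla^2\gamma_0*m$. Write
$\la\cdot,\cdot\ra$ and $\|\cdot\|$ for the inner product and norm of
$L^2(\Omega)^3$, and put $N=\chi_\Omega\Pi\chi_\Omega$. Then $0\le N\le1$.
Define
\[
\tau_l=(\mu_l-1)^{-1},\qquad R_l=(\tau_l+N)^{-1}.
\]
By \eqref{eq:apriori}, the function $t\mapsto(\tau_l+t)^{-1}$ has one sign on
$[0,1]$ and modulus between $c$ and $C$. So if $R$ is such a resolvent, or a
product of two of them, the spectral theorem gives
\begin{equation}\label{eq:def}
\|Ru\|\le C\|u\|,\qquad |\la Ru,u\ra|\ge c\|u\|^2 .
\end{equation}
Let $B_l$ be the ball of radius $1/(2\Lambda)$ about $z_l$.

\begin{lem}\label{le:static}
Let $\bH^0=\Pcal_0\rho$ satisfy the transmission conditions in \eqref{eq:sys}
and have core trace $g^0$. For $1\le l\le l_0$ put
\[
m_l=(\mu_l-1)\bH^0\chi_{D_l},\qquad f_l=m_l(z_l+\delta\,\cdot),\qquad
G_l=\bH^0+\Pi m_l .
\]
Then, with $F=\nabla\times\Scal^0_c\Psi$,
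\begin{equation}\label{eq:mag}
\bH^0=F-\sum_{l=1}^{l_0}\Pi m_l,\qquad
f_l=R_l\big(G_l(z_l+\delta\,\cdot)\big),
\end{equation}
and for $\delta$ small
\begin{equation}\label{eq:est}
\|m_l\|_{L^1}+\|G_l-\HH\|_{C^1(B_l)}\le C\delta^3\|g^0\|_{\THd}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:jump}, the transmission conditions give $\Phi_l=0$ for all $l$,
$\psi_0=0$, and $\psi_l=\nu\cdot m_l|_-$ for $l\ge1$. Since $m_l$ is
divergence-free in $D_l$, we have $\Delta\Scal^0_l\psi_l=-\nabla\cdot m_l$ in
$\RR^3$, and so $\nabla\Scal^0_l\psi_l=-\Pi m_l$. This is the first identity in
\eqref{eq:mag}. In $D_l$ we have $\tau_lm_l+\Pi m_l=G_l$, which rescales to the
second.

Let $q=\sum_l\|m_l\|_{L^1}$. As $F=\Ecal(\nu\times F)$,
\[
G_l-\HH=\Ecal\Big(\nu\times\sum_{l'}\Pi m_{l'}\Big)-\sum_{l'\ne l}\Pi m_{l'} .
\]
Each $\Pi m_{l'}$ is evaluated here at distance at least $c$ from $D_{l'}$, so
$\|G_l-\HH\|_{C^1(B_l)}\le Cq$. By \eqref{eq:def} and \eqref{eq:mag},
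$q\le C\delta^3\sum_l\|f_l\|\le C\delta^3(\|g^0\|_{\THd}+q)$. Absorbing the
last term proves \eqref{eq:est}.
\end{proof}

\subsection{Low-frequency expansion of the field}

On bounded sets $\gamma_k=\gamma_0+\Ocal(|k|)$ and
$\nabla\gamma_k=\nabla\gamma_0+k^2\nabla|x|/(8\pi)+\Ocal(|k|^3)$. Apply this to
$\Pcal_k\rho$ and to its curl, using
$\nabla\times\nabla\times\Scal^k\Phi=\nabla\Scal^k(\nabla_S\cdot\Phi)+k^2\Scal^k\Phi$.
We obtain
\begin{equation}\label{eq:Pk}
\Pcal_k=\Pcal_0+k^2\Pcal'+\Ocal(|k|^3)
\end{equation}
in operator norm, both for the traces and in $H(\mathrm{curl})$ on bounded
parts of each region.

\begin{lem}\label{le:freq}
For $\delta$ small and all sufficiently small $\omega$, exactly one
$\rho\in X$ makes \eqref{eq:rep} a solution of \eqref{eq:sys} with trace $g$.
In the norms of \eqref{eq:Pk}, $\bH=\bH^0+\omega\bH^1+o(\omega)$, where
\begin{equation}\label{eq:H1}
\bH^0=\Pcal_0\rho^0,\qquad \bH^1=\Pcal_0\rho^1+i\mu\sigma\Pcal'\rho^0,\qquad
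\rho^0,\rho^1\in X .
\end{equation}
Both $\bH^0$ and $\bH^1$ satisfy the transmission conditions, and $\rho^0$
depends only on $g^0$ and the pairs $(D_l,\mu_l)$.
\end{lem}

\begin{proof}
Let $T_\omega:X\to X$ send $\rho$ to the core trace of \eqref{eq:rep} and the
jumps $[\nu\times\bH]$, $[\mu\,\nu\cdot\bH]$. The normal jumps have mean zero
because $\bH$ is a curl on each side. We must solve $T_\omega\rho=(g,0)$.

By \eqref{eq:jump}, $T_0$ is a compact perturbation of a triangular operator
with diagonal entries $-\frac12+\Mcal_c$, $-1$, $1$ and $(1+\mu_l)/2$. It is
therefore Fredholm of index zero. If $T_0\rho=0$, then \eqref{eq:est} gives
$m_l=0$, so all $\Phi_l$ and $\psi_l$ vanish, and then so does $\Psi$. Thus
$T_0$ is invertible, and it does not involve $\sigma$. By \eqref{eq:Pk},
$T_\omega=T_0+\omega T'+o(\omega)$. The Neumann series and \eqref{eq:g} now
give $\rho=\rho^0+\omega\rho^1+o(\omega)$ with $T_0\rho^0=(g^0,0)$, and the
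assertions follow.
\end{proof}

\section{Unique recovery of the anomalies}

Consider two configurations $(z_l^{(j)},\mu_l^{(j)},\sigma_l^{(j)})$,
$1\le l\le l_0$, $j=1,2$, both satisfying \eqref{eq:apriori}. Let $\bH_j$ be
their fields and $g_j$ their core traces. The hypothesis of \cite{DLL2} is that
$\HH_1=\Ecal g_1^0$ does not vanish at the points $z^{(1)}_l$. To make
``$\delta$ small'' precise, we take $\Lambda$ so large that
\begin{equation}\label{eq:nondeg}
\|g_1^0\|_{\THd}\le\Lambda,\qquad
h_l:=\HH_1(z_l^{(1)})\ \text{ satisfies }\ |h_l|\ge\Lambda^{-1}.
\end{equation}
By \eqref{eq:mag} and \eqref{eq:est}, $f_l^{(1)}=R_l^{(1)}h_l+\Ocal(\delta)$ in
$L^2(\Omega)^3$. Hence \eqref{eq:def} gives, for $\delta$ small,
\begin{equation}\label{eq:dip}
|\la f_l^{(1)},h_l\ra|\ge c .
\end{equation}
Equality of the measurements means that, for all small $\omega$,
\begin{equation}\label{eq:data}
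\text{either}\quad
\nu\cdot\bH_1=\nu\cdot\bH_2\ \text{on }\Gamma\text{ and \eqref{eq:cur} holds},
\qquad\text{or}\quad \bH_1=\bH_2\ \text{on }\Gamma .
\end{equation}
An auxiliary lemma reduces the problem to one pair of anomalies.

\begin{lem}\label{le:pair}
Assume \eqref{eq:nondeg} and \eqref{eq:data}, with $\delta$ small. Then
$\bH_1=\bH_2$ outside $\Sigma$, and $g_1^0=g_2^0$. After relabelling,
$|z_l^{(1)}-z_l^{(2)}|\le2\delta$, the fields $G_l^{(1)}$ and $G_l^{(2)}$ agree
within distance $3\delta$ of $z_l^{(1)}$, and
\begin{equation}\label{eq:mom}
\int_{\RR^3}\big(m_l^{(1)}-m_l^{(2)}\big)\cdot\nabla v\,dx=0
\quad\text{for every harmonic polynomial } v .
\end{equation}
\end{lem}

\begin{proof}
The difference $E=\bH_1-\bH_2$ is harmonic outside $\Sigma$ and decays. By
analyticity, \eqref{eq:data} extends from $\Gamma$ to $\widetilde\Gamma$. In
the first case, $E$ is outside $\widetilde\Gamma$ the gradient of a decaying
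harmonic function with zero Neumann data. In the second, $E$ has zero Dirichlet
data. Either way $E=0$ outside $\widetilde\Gamma$, and hence outside $\Sigma$.

Let $K$ be the union of the closed balls of radius $\delta$ about all the
centres. By \eqref{eq:apriori}, a component $K'$ of $K$ is a single ball or the
union of one ball from each configuration. So $U\setminus K$ is connected, and
$\bH_1^0=\bH_2^0$ there by \eqref{eq:mag} and analyticity. In particular
$g_1^0=g_2^0$.

Let $m$ be the part of $\sum_l(m_l^{(1)}-m_l^{(2)})$ supported in $K'$. Off
$K$, the identity $\bH^0_1=\bH^0_2$ expresses $\Pi m$ through the other terms
of \eqref{eq:mag}, which are harmonic near $K'$. So the restriction of $\Pi m$
to $\RR^3\setminus K'$ extends to an entire harmonic field that decays, and it
vanishes by Liouville's theorem. Thus $\Pi m=\nabla u$ with $u$ compactly
supported, and for harmonic $v$
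\[
\int m\cdot\nabla v\,dx=\int\nabla u\cdot\nabla v\,dx=0 .
\]
Linear $v$ and \eqref{eq:dip} show that no ball of the first configuration is a
component by itself. This pairs the anomalies and proves \eqref{eq:mom}.
Finally, $\Pi m_l^{(1)}=\Pi m_l^{(2)}$ off the $l$-th component for every $l$.
Hence $F_1=F_2$, and $G_l^{(j)}=F_j-\sum_{l'\ne l}\Pi m_{l'}^{(j)}$ is
independent of $j$ in the stated ball.
\end{proof}

We can now prove the main result.

\begin{thm}\label{th:main}
There is $\delta_0=\delta_0(\Sigma_c,\Omega,l_0,\Lambda)>0$ such that the
following holds for every $0<\delta<\delta_0$. If two configurations satisfy
\eqref{eq:apriori}, \eqref{eq:nondeg} and \eqref{eq:data}, then after
relabelling
\[
z_l^{(1)}=z_l^{(2)},\qquad \mu_l^{(1)}=\mu_l^{(2)},\qquad
\sigma_l^{(1)}=\sigma_l^{(2)},\qquad l=1,\dots,l_0 .
\]
\end{thm}

\begin{proof}
Fix $l$ and drop it from the notation, so that subscripts $1,2$ now refer to
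the configurations. Let $G$ be the common field of Lemma~\ref{le:pair}, and put
$d=z_2-z_1$ and $u_j=G(z_j+\delta\,\cdot)$. By \eqref{eq:mag} and
\eqref{eq:est},
\[
f_j=R_ju_j,\qquad \|u_1-h\|\le C\delta,\qquad \|u_1-u_2\|\le C|d| .
\]

\emph{Positions and permeabilities.} The resolvent identity gives
\begin{equation}\label{eq:res}
f_1-f_2=(\tau_2-\tau_1)R_1R_2u_1+R_2(u_1-u_2).
\end{equation}
Taking $v$ linear in \eqref{eq:mom}, we get
$\int_\Omega f_1=\int_\Omega f_2=:p$, and $|p|\ge c$ by \eqref{eq:dip}. Pair
\eqref{eq:res} with the constant vector $h$. The left side vanishes, while
$|\la R_1R_2u_1,h\ra|\ge c$ by \eqref{eq:def}. Therefore
\begin{equation}\label{eq:lip}
|\tau_1-\tau_2|\le C|d|,\qquad\text{and so}\qquad \|f_1-f_2\|\le C|d| .
\end{equation}

Suppose $d\ne0$. With $e=d/|d|$, the matrix
\[
A=\bar p\,e^T+e\,\bar p^T-\tfrac12(\bar p\cdot e)(I+ee^T)
\]
is symmetric and traceless, and satisfies $Ae=\bar p$ and $|A|\le C|p|$. Take
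$v=\frac12(x-z_1)\cdot A(x-z_1)$ in \eqref{eq:mom}. After rescaling, this reads
$\int_\Omega f_1\cdot A(\delta y)\,dy=\int_\Omega f_2\cdot A(\delta y+d)\,dy$.
By \eqref{eq:lip},
\[
|p|^2|d|=p\cdot Ad=\delta\int_\Omega(f_1-f_2)\cdot Ay\,dy\le C\delta\,|p|\,|d| ,
\]
which is impossible for $\delta$ small. Hence $d=0$, and $\mu_1=\mu_2$ by
\eqref{eq:lip}.

\emph{Conductivities.} All the anomalies now have the same positions and
permeabilities, and $g_1^0=g_2^0$. By Lemma~\ref{le:freq},
$\rho_1^0=\rho_2^0$. Put $W=\bH_1^1-\bH_2^1$. Outside the anomalies,
$W=\Pcal_0(\rho_1^1-\rho_2^1)$ by \eqref{eq:H1}. Since $W$ has no jump across
$S_0$, \eqref{eq:jump} shows that $\rho_1^1-\rho_2^1$ has no component on
$S_0$. So $W$ is harmonic across $S_0$. It vanishes outside $\Sigma$, and
therefore everywhere outside the anomalies. In $D$, the terms of order $\omega$
in \eqref{eq:sys} give
\[
\nabla\times\nabla\times W=\kappa\,m,\qquad \nabla\cdot W=0,\qquad
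\kappa=i\mu\tau(\sigma_1-\sigma_2),
\]
and the transmission conditions give $\nu\times W=0$ and $\nu\cdot W=0$ on
$\p D$.

Suppose $\kappa\ne0$. Let $V=W(z+\delta\,\cdot)/(\kappa\delta^2)$ in $\Omega$,
and extend it by zero. Then $V$ is divergence-free in $\RR^3$ and its curl is
in $L^2$. By Plancherel's theorem, $V\in H^1_0(\Omega)^3$ and
$\|\nabla V\|=\|\nabla\times V\|$. Also $\nabla\times\nabla\times V=f$ in
$\Omega$, where $\tau f=u_1-Nf$. Both $h$ and $Nf$ are gradients, so they are
orthogonal to $V$. By Poincar\'e's inequality,
\[
\|\nabla\times V\|^2=\la f,V\ra=\tau^{-1}\la u_1-h,V\ra
\le C\delta\,\|\nabla\times V\| .
\]
Thus $\|\nabla\times V\|\le C\delta$. By \eqref{eq:dip}, we can fix
$\eta\in C_c^\infty(\Omega)$, depending only on the a priori data and so close
to $1$ in $L^2$ that $|\la f,\eta h\ra|\ge c/2$. But
\[
|\la f,\eta h\ra|=|\la\nabla\times V,\nabla\times(\eta h)\ra|\le C\delta ,
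\]
a contradiction for $\delta$ small. Hence $\sigma_1=\sigma_2$.
\end{proof}

\section{Concluding remark}

The positions and permeabilities were found from the static field alone. For
them, \eqref{eq:data} is needed only in the limit $\omega=0$. The
conductivities use one further order in $\omega$, and $\delta_0$ does not
depend on them. The assumption in \cite{DLL2} that $\bH_1^0\ne0$ on $\Gamma$
was not needed.

One question remains open. Example~\ref{ex:2} shows that, without
\eqref{eq:cur}, static normal data do not determine the permeability even for
fields of the form \eqref{eq:rep}. We do not know whether normal data at all
small frequencies do.

\appendix
\section{Two examples}

These examples are not used in the proof. Let $\p\Sigma_c$, $\p\Sigma$ and
$\widetilde\Gamma$ be spheres about the origin. Let $D$ be a single ball of
radius $\delta$ about $z=se_3$, with permeability $\mu$, and write $y=x-z$ and
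$r=|y|$. The toroidal field $\mathbf T_\psi=s^{-1}\nabla\psi\times x$ is
divergence-free and tangent to all spheres about the origin, and
$\Delta\mathbf T_\psi=\mathbf T_{\Delta\psi}$. If $a$ is invariant under
rotations about the $x_3$-axis, then
\begin{equation}\label{eq:tor}
y\cdot\mathbf T_{x_2a}=x_1a,\qquad \mathbf T_{x_2a}(z)=a(z)e_1 .
\end{equation}
A decaying, divergence-free harmonic field in $U$ with zero flux is determined
by its tangential trace. Hence
$\mathbf T_\psi=\Ecal(\nu\times\mathbf T_\psi)$ when $\psi$ is harmonic in $U$
and decays.

\begin{exa}[Arbitrary solutions of \eqref{eq:sys}]\label{ex:1}
Let $x_1b(r)$, with $b(0)=1$, solve the Helmholtz equation with the wave number
of $D$. Let $x_1a(r)$ solve it for $r\ge\delta$ with the wave number of the
shell, subject to $a=\mu b$ and $(r^2a)'=(r^2b)'$ at $r=\delta$. Put
$\psi=x_2a$ in $\Sigma_s\setminus D$, extend $\psi$ outside $\Sigma$ as a
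decaying harmonic function, and let $\bH=\mathbf T_\psi$ outside $D$. In $D$,
let $\bH$ solve the first line of \eqref{eq:sys} with the same tangential
trace.

For a divergence-free field, the tangential trace on $\p D$ determines
$\p_r(r\,y\cdot\bH)$ there. So $y\cdot\bH$ and $x_1b$ solve the same Robin
problem in $D$, and they coincide because the squared wave number is not real.
By \eqref{eq:tor}, all of \eqref{eq:sys} holds. At $\omega=0$ we have
$a=(\mu+2)/3+\Ocal(\delta^3)$ away from $z$, so $\HH(z)\ne0$ and $\bH^0$ does
not vanish identically on $\Gamma$. Yet $\nu\cdot\bH=0$ on $\widetilde\Gamma$
at every frequency, whatever the position, permeability and conductivity of
$D$.
\end{exa}

\begin{exa}[Static normal data without \eqref{eq:cur}]\label{ex:2}
Let $u=x_1/|x|^3$. Let $w=-u$ in $D$, and extend $w$ continuously as a decaying
harmonic function outside $D$. The Kelvin transform gives
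$r\p_rw|_+=u+r\p_ru$ on $\p D$. Since $u(z)=0$, the function $w$ is a single
layer potential with density of mean zero. Put
\[
a_\mu=\frac1{\mu-1}\left(\frac{3(\mu+1)sx_3}{|x|^5}-\frac{2\mu+1}{|x|^3}\right),
\qquad \bH^0_\mu=\mathbf T_{x_2a_\mu}+\nabla w .
\]
The function $x_2a_\mu$ is harmonic in $U$, and
$(\mu-1)x_1a_\mu=(\mu+1)r\p_ru+u$. By \eqref{eq:tor}, this identity is the
normal transmission condition on $\p D$. So $\bH^0_\mu$ is the static part of a
field of the form \eqref{eq:rep}. Its normal component on $\widetilde\Gamma$ is
$\p_\nu w\not\equiv0$, which does not depend on $\mu$. However, by
\eqref{eq:est},
\[
\HH(z)=\frac{\mu+2}{(\mu-1)s^3}\,e_1+\Ocal(\delta^3)
\]
is nonzero and does depend on $\mu$.
\end{exa}

\end{document}
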